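# Exact solution of the Mach expansion problem: the Painlevé front and the critical angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution of the Kadomtsev–Petviashvili (KPII) equation with bent line soliton initial data is constructed as an explicit Fredholm series, for every amplitude and every expansive angle. It is proved to be smooth for all positive times and to attain its data. Its long-time behaviour is then determined, in particular where soliton modulation theory predicts no wave at all. Above the critical angle, the modulation vacuum contains a parabolic front of height proportional to $t^{-2/3}$. The front is the square of a second Painlevé transcendent whose parameter is fixed by the amplitude and the angle. At the critical angle, the leading wave at the wall is a soliton of amplitude $3^{1/3}(t^{-1}\log t)^{2/3}$, whatever the incident amplitude. A single formula gives this amplitude uniformly through the transition between Mach and regular expansion.

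## 1 Introduction

How a solitary wave turns a corner is a basic question about two-dimensional gravity waves. Miles explained Mach reflection at a compressive corner by soliton resonance [1] and treated diffraction by ray theory [2]. Ryskamp, Maiden, Biondini and Hoefer [3] studied the expansive corner with the KPII equation
$$
(u_t+uu_x+u_{xxx})_x+u_{yy}=0,\qquad (x,y)\in\mathbb R^2,\quad t>0. \tag{1.1}
$$
After reflection in the wall $y=0$, a soliton of amplitude $a$ at a corner of angle $\varphi>0$ becomes the bent soliton
$$
u_0(x,y)=a\,\mathrm{sech}^2\Big(\sqrt{a/12}\,\big(x+|y|\tan\varphi\big)\Big). \tag{1.2}
$$

Using modulation theory and simulations, they found the critical angle $\tan\varphi_{\rm cr}=\sqrt a$. Below it, a stem of amplitude $(\sqrt a-\tan\varphi)^2$ forms at the wall. This is Mach expansion. Above it, the modulation solution vanishes in the sector $|y|<2(\tan\varphi-\sqrt a)t$. This is regular expansion. Their simulations show a decaying parabolic front inside the sector, which they model by adding a stem of fitted length to the data. The wall wave for $\varphi\ge\varphi_{\rm cr}$ is thus left undetermined.

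Modulation theory has since been extended to Mach reflection [4], general V-shaped data [5] and multi-soliton patterns [6]. These are leading-order theories, in which waves of vanishing amplitude do not appear. Rigorous stability results such as [7, 8] concern small perturbations of a straight soliton. Quastel and Rodriguez have recently represented KPII solutions as expectations over the Airy line ensemble [9] and derived weak zero-dispersion limits from that representation [10]. Such limits do not resolve the decaying front either.

In this paper, we solve (1.1), (1.2) explicitly. In the vacuum sector of regular expansion, we find
$$
u=\frac{12^{1/3}}{t^{2/3}}\,w\!\left(\frac{x+y^2/4t+x_0}{(12t)^{1/3}}\right)^{2}+O(t^{-4/3}), \tag{1.3}
$$
where $x_0$ is an explicit shift and $w$ is the Painlevé II transcendent
$$
w''=\xi w-2w^3,\qquad w\sim\sqrt c\,\mathrm{Ai}(\xi)\ \ (\xi\to\infty),\qquad
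c=\frac{4\sqrt a\,\tan\varphi}{(\tan\varphi-\sqrt a)^2-(y/2t)^2}. \tag{1.4}
$$

Near the critical angle, put $d=\sqrt a-\tan\varphi$ and $d_\pm=\max(\pm d,0)$. Let $t\to\infty$ and $d\to0$ at arbitrary relative rates. The leading wave at the wall is then a soliton of amplitude
$$
a_{\rm w}\sim\max\left\{d_+^2,\ 3\left(\frac1t\log\frac1{|d|+t^{-1/3}}\right)^{2/3}\right\}. \tag{1.5}
$$
The first entry is the law of [3], and the second replaces it close to and beyond $\varphi_{\rm cr}$. Formulae (1.3) and (1.5) are the main results. They are proved for the solution constructed here. Uniqueness for the non-decaying data (1.2) is not proved.

The construction belongs to the dressing method of Zakharov and Shabat [11]. Our kernel is the finite-temperature Airy kernel [12] with two additional poles. Kernels of this type were linked to KPII by Quastel and Remenik [13]. Logarithmically shifted solitons at a wave front go back to Khruslov [14].

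## 2 Basic properties of the exact solution

We use the parameters
$$
\kappa=\sqrt{a/12},\qquad b=\tan\varphi/\sqrt{12},\qquad \omega=\kappa-b,\qquad \gamma=4\kappa b,
$$
so that Mach expansion corresponds to $\omega>0$. We also use
$$
k=\frac{y}{4\sqrt3\,t},\qquad X=x+\frac{y^2}{4t},\qquad h=(12t)^{1/3},\qquad \alpha_1=-\omega-k,\qquad\alpha_2=k-\omega .
$$
The phase $\theta(p)=px+\sqrt3\,p^2y-4p^3t$ satisfies
$$
\theta(k+\lambda)=\theta(k)+\lambda X-4t\lambda^3,\qquad
\operatorname{Re}\theta(\nu+i\eta)=\theta(\nu)+12t(\nu-k)\eta^2 \tag{2.1}
$$
for real $\nu,\eta$. Finally, let
$$
n(r)=\frac1{1+e^{2\kappa r}},\qquad
\hat n(\zeta)=\int_{\mathbb R}e^{\zeta r}n(r)\,dr=\frac{\pi}{2\kappa\sin(\pi\zeta/2\kappa)} .
$$
The integral converges for $0<\operatorname{Re}\zeta<2\kappa$, and the last expression defines $\hat n$ elsewhere.

For an analytic function $g$, define
$$
\mathcal T[g]=\sum_{m\ge0}\frac1{m!}\int\det\left[\frac1{q_i-p_j}\right]_{i,j=1}^m\prod_{i=1}^m\frac{g(p_i)}{g(q_i)}\,d\mu(p_i,q_i),\qquad
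d\mu=\frac{\gamma\,\hat n(q-p)}{(-\omega-p)(q-\omega)}\,\frac{dp\,dq}{(2\pi i)^2}. \tag{2.2}
$$
The variables $p$ and $q$ run upwards along $\Gamma-\delta$ and $\Gamma+\delta$, respectively. Here $\Gamma=\{\nu(\eta)+i\eta:\eta\in\mathbb R\}$, the function $\nu$ is Lipschitz and equals a constant $\nu_\infty$ for large $|\eta|$, and
$$
0<\delta<\kappa,\qquad |\nu(0)|<\delta-\omega,\qquad |\nu_\infty-k|<\delta. \tag{2.3}
$$
Thus $p$ passes to the left of $-\omega$ and $q$ to the right of $\omega$. Such contours exist because $\omega<\kappa$, and by Cauchy's theorem their choice is immaterial. The solution is
$$
u=12\,\partial_x^2\log\tau,\qquad \tau=\mathcal T[e^{\theta}]. \tag{2.4}
$$

The measure $|\mu|$ is finite, since $\hat n(\zeta)$ decays like $e^{-\pi|\operatorname{Im}\zeta|/2\kappa}$. If the contours are a distance $\rho$ apart, Hadamard's inequality bounds the $m$th term of (2.2) by
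$$
\frac{m^{m/2}}{m!}\Big(\frac M\rho\Big)^m,\qquad M=\int\Big|\frac{g(p)}{g(q)}\Big|\,|d\mu| . \tag{2.5}
$$
By (2.1), $e^{\theta(p)-\theta(q)}$ has Gaussian decay along the contours. Hence $\tau$ is smooth for $t>0$ and entire in $x$. The substitution $(p,q)\to(-q,-p)$ shows that $\tau$ is even in $y$, as the wall condition requires.

If $\mu$ is replaced by finitely many point masses, $\mathcal T[e^\theta]$ is the classical multi-soliton tau function. It satisfies the bilinear form $(D_xD_t+D_x^4+D_y^2)\tau\cdot\tau=0$ of (1.1) [15]. By (2.5), Riemann sums for $\mu$ give tau functions converging to $\tau$ with all derivatives. So $\tau$ satisfies the same bilinear equation.

Two further properties are proved in the appendices.

1. For all $x,y$ and $t>0$, we have $\tau\ge1$. Consequently, $u$ is a global smooth solution of (1.1) (Appendix A).
2. As $t\to0$, $u\to u_0$ uniformly on every half-plane $x\ge x_1$. For each $T$ there are $C,\epsilon>0$ such that $|u|\le Ce^{-\epsilon x}$ for $x\ge0$, $y\in\mathbb R$ and $0<t\le T$ (Appendix B).

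When the contours are vertical lines, the identity $1/(q-p)=\int_0^\infty e^{(p-q)z}dz$ turns (2.2) into a Fredholm expansion:
$$
\mathcal T[e^{ps}g]=\det(I+K)_{L^2(s,\infty)},\qquad K(z,z')=\int\frac{g(p)}{g(q)}\,e^{pz-qz'}\,d\mu . \tag{2.6}
$$

The approximations of $\tau$ below hold in complex neighbourhoods of the stated ranges of $x$. Cauchy's estimates and $\tau\ge1$ then give the corresponding approximations of $u$.

## 3 Simple waves and the Mach stem

We first recover the modulation solution of [3], together with its phase. A contour moved across the pole $p=-\omega$ or $q=\omega$ leaves behind a point mass. The determinant in (2.2) vanishes when two $p_j$ or two $q_i$ coincide, so each point mass occurs at most once in any term.

### 3.1 Simple waves

Let $y\ge0$, and let $\sigma=\frac34(k+\omega)$ lie in a compact subset of $(\omega_+,\kappa)$. Put $q_*=2\sigma-\omega$ and $X=\frac{16}3\sigma^2t+s$, with $s=O(\log t)$. By (2.1),
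$$
\theta(-\omega)-\theta(p)=4t(p+\omega)(p-q_*)^2-(p+\omega)s. \tag{3.1}
$$
Take $\operatorname{Re}q=q_*$, and move $p$ to the line $\operatorname{Re}p=-\omega+\epsilon$. For small $\epsilon$ we have $-\omega+\epsilon<k<q_*$.

By (2.1) and (3.1), a pair $(p,q)$ with $p$ on the line has exponentially small weight. A pair with $p=-\omega$ has at most polynomially large weight. Up to an exponentially small error, therefore,
$$
\tau=1+\frac{\gamma}{2\pi i}\int\frac{\hat n(q+\omega)}{q^2-\omega^2}\,e^{\theta(-\omega)-\theta(q)}\,dq .
$$
Laplace's method at $q_*$ gives $\tau=1+e^{-2\sigma(s-x_{\rm f})}\big(1+O(t^{-1}\log^2t)\big)$, where
$$
x_{\rm f}=\frac1{2\sigma}\log\frac{\pi b}{2\sigma(\sigma-\omega)\sin(\pi\sigma/\kappa)\sqrt{32\pi\sigma t}} .
$$
At bounded distance from the crest, we obtain
$$
u=12\sigma^2\,\mathrm{sech}^2\Big(\sigma\big(X-\tfrac{16}3\sigma^2t-x_{\rm f}\big)\Big)+O(t^{-1}\log^2t). \tag{3.2}
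$$
The amplitude $12\sigma^2=\frac9{16}(y/2t+d)^2$ is that of the simple wave in [3]. The crest trails the modulation prediction by $(\log t)/4\sigma+O(1)$.

### 3.2 The Mach stem

Let $\omega>0$, let $k$ lie in a compact subset of $(-\omega/3,\omega/3)$, and put $x=4\omega^2t+s$ with $s$ bounded. Now
$$
\theta(p)-\theta(\omega)=4t(\omega^2-p^2)(p-3k)+(p-\omega)s .
$$
Move the contours to $\operatorname{Re}p=-\omega+\epsilon$ and $\operatorname{Re}q=\omega-\epsilon$. For small $\epsilon$, every variable on one of these lines contributes an exponentially small factor. Apart from the constant term, only the term with $m=1$ and both point masses survives. It equals $\gamma\hat n(2\omega)e^{-2\omega s}/2\omega$. Hence, for some $\epsilon'>0$,
$$
u=12\omega^2\,\mathrm{sech}^2\big(\omega(x-4\omega^2t-x_{\rm w})\big)+O(e^{-\epsilon' t}),\qquad
x_{\rm w}=\frac1{2\omega}\log\frac{\pi b}{\omega\sin(\pi\omega/\kappa)}. \tag{3.3}
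$$
Since $12\omega^2=d^2$, this is the stem of [3]. Its phase $x_{\rm w}$ diverges as $\varphi\to\varphi_{\rm cr}$.

## 4 Regular and critical expansion

### 4.1 Regular expansion

Let $\omega<0$, and let $k$ lie in a compact subset of $(\omega,-\omega)$. This interval is the vacuum sector, and $\alpha_1,\alpha_2>0$ on it. Set
$$
c=\frac{\gamma}{\alpha_1\alpha_2},\qquad x_0=\frac12\Big(\frac1{\alpha_1}+\frac1{\alpha_2}\Big),\qquad \xi=\frac{X+x_0}{h}. \tag{4.1}
$$
This $c$ is the parameter in (1.4).

Take $p=k+\lambda/h$ and $q=k+\lambda'/h$, with $\operatorname{Re}\lambda=-1$ and $\operatorname{Re}\lambda'=1$. The series (2.2) keeps its form, with determinant $\det[1/(\lambda_i'-\lambda_j)]$ and weight
$$
c\,G\,\frac{e^{(\lambda-\lambda')\xi-\lambda^3/3+\lambda'^3/3}}{\lambda'-\lambda}\,\frac{d\lambda\,d\lambda'}{(2\pi i)^2},\qquad
G=\frac{\zeta\hat n(\zeta)\,e^{\zeta x_0}}{(1-\lambda/h\alpha_1)(1+\lambda'/h\alpha_2)},\qquad \zeta=\frac{\lambda'-\lambda}h .
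$$
On the contours, $G$ is uniformly bounded for large $h$. Taylor's theorem in $1/h$ gives
$$
G=1+\frac{1}{2h}\Big(\frac1{\alpha_1}-\frac1{\alpha_2}\Big)(\lambda+\lambda')+O\Big(\frac{(1+|\lambda|+|\lambda'|)^2}{h^2}\Big).
$$

The substitution $(\lambda_i,\lambda_i')\to(-\lambda_i',-\lambda_i)$ changes the sign of $\sum_i(\lambda_i+\lambda_i')$. It preserves the determinant and the weight with $G=1$. The terms of order $1/h$ therefore integrate to zero. The remainders are summable by the Gaussian decay and (2.5).

With $G=1$, the series is the Fredholm expansion for $c$ times the Airy kernel
$$
K_{\rm Ai}(z,z')=\int_0^\infty\mathrm{Ai}(z+r)\,\mathrm{Ai}(z'+r)\,dr .
$$
Thus, for every $\xi_0$, uniformly in $\operatorname{Re}\xi\ge\xi_0$ and $|\operatorname{Im}\xi|\le1$,
$$
\tau=\det(I+cK_{\rm Ai})_{L^2(\xi,\infty)}+O(h^{-2}).
$$

The Tracy–Widom formula [16] states that $\partial_\xi^2\log\det(I-\varrho K_{\rm Ai})=-Q^2$, where $Q''=\xi Q+2Q^3$ and $Q\sim\sqrt\varrho\,\mathrm{Ai}$ as $\xi\to\infty$. The identity is analytic in $\varrho$. The determinant has no real zeros for $\varrho<0$, because $K_{\rm Ai}\ge0$. Taking $\varrho=-c$ and $Q=iw$ gives
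$$
u=12h^{-2}w(\xi)^2+O(h^{-4}),\qquad \xi\ge\xi_0, \tag{4.2}
$$
which is (1.3).

As $\xi\to-\infty$, $w^2$ oscillates with envelope $\pi^{-1}\log(1+c)\,|\xi|^{-1/2}$ [17]. The front and the oscillations behind it, both reported in [3], are therefore parts of a single self-similar wave. No fitted length enters. For the parameters $a=1$, $\tan\varphi=1.4$ used there, the wall values are $c=35$ and $x_0=5\sqrt3$.

### 4.2 The transition

The parameter $c$ diverges at the critical angle, so a separate argument is needed there. Fix $a$ and $y=0$, and let $t\to\infty$ and $\omega\to0$. Put
$$
\Omega=\omega h,\qquad L=-\log(|\omega|+1/h).
$$
Then $L\to\infty$. All constants below are independent of $\Omega\in\mathbb R$.

In (2.6), write $1/(-\omega-p)=\int_0^\infty e^{(\omega+p)s}ds$, and treat $1/(q-\omega)$ likewise. This gives $\tau=\det(I+K)_{L^2(x,\infty)}$ with
$$
K(z,z')=\gamma\int_{\mathbb R} n(r)\,F\Big(\frac{z-r}h\Big)F\Big(\frac{z'-r}h\Big)dr,\qquad
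F(\xi)=\int_0^\infty e^{\Omega s}\mathrm{Ai}(\xi+s)\,ds. \tag{4.3}
$$
We show that $F$ is nearly exponential at the front, so that $K$ is nearly of rank one.

For $\xi\ge0$, we have $-\mathrm{Ai}'/\mathrm{Ai}=\sqrt\xi+O(1)$. Differentiating under the integral gives $-F'/F\ge\sqrt\xi-C$. Integrating by parts gives $-F'/F=\Omega+\mathrm{Ai}/F>\Omega$. Keeping only $0<s<1$ in (4.3) gives $\mathrm{Ai}/F\le1+(\sqrt\xi+C-\Omega)_+$. Together, these yield
$$
-F'(\xi)/F(\xi)=\Sigma(\xi)+O(1),\qquad \Sigma(\xi)=\max(\Omega,\sqrt\xi),\qquad \xi\ge0. \tag{4.4}
$$
Moreover, $F(0)\asymp e^{\Omega_+^3/3}/(1+\Omega_-)$. For $\Omega\ge1$ this follows from $\int_{\mathbb R}e^{\Omega s}\mathrm{Ai}(s)\,ds=e^{\Omega^3/3}$, and for $\Omega\le1$ it is immediate from (4.3).

Since $F$ decreases to zero on $[0,\infty)$, for small $\omega$ there is a unique $\xi_*>0$ with
$$
\gamma h^2F(\xi_*)^2=4\Sigma(\xi_*)^2. \tag{4.5}
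$$
Write $\Sigma_*=\Sigma(\xi_*)$. Integrating (4.4) turns (4.5) into
$$
J(\xi_*)=L+\log\frac{1+\Omega_+}{\Sigma_*}+O(1+\xi_*),\qquad
J(\xi)=\begin{cases}\frac23\xi^{3/2},&\xi\ge\Omega_+^2,\\[2pt] \Omega\xi-\frac13\Omega^3,&\xi<\Omega_+^2.\end{cases}
$$
Because $L\to\infty$, this forces $\Sigma_*\to\infty$. Hence $J(\xi_*)=L+O(\Sigma_*^2)$. There are two cases.

- If $\xi_*\ge\Omega_+^2$, then $\Sigma_*\ge\Omega$ and $\frac23\Sigma_*^3\sim L$.
- Otherwise, $\Sigma_*=\Omega$, $L\le(\frac23+o(1))\Omega^3$ and $\xi_*\ge(\frac13+o(1))\Omega^2$.

In both cases $\xi_*\to\infty$, and
$$
\sigma_*:=\Sigma_*/h\sim\max\big\{\omega,\ (L/8t)^{1/3}\big\}\to0. \tag{4.6}
$$

Next, let $E(v)=F(\xi_*+v/\Sigma_*)/F(\xi_*)$. By (4.4), $E(v)\to e^{-v}$ for real $v$.

For $|\eta|\le1$, the Airy asymptotics give $|\mathrm{Ai}(\xi+i\eta)|\le C\,\mathrm{Ai}(\xi)$ if $\xi\ge0$, and $|\mathrm{Ai}(\xi+i\eta)|\le Ce^{|\xi|}$ if $\xi\le0$. Inserting these in (4.3) and using the size of $F(0)$, we find
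$$
|F(\xi+i\eta)|\le CF(\xi)\quad(\xi\ge0),\qquad
|F(\xi+i\eta)|\le CF(0)\,e^{(\Omega_++2)|\xi|}\quad(\xi\le0).
$$
With (4.4), it follows that for $|\operatorname{Im}v|\le1$,
$$
|E(v)|\le Ce^{-\operatorname{Re}v/2}\quad(\operatorname{Re}v\ge0),\qquad
|E(v)|\le Ce^{2|\operatorname{Re}v|}\quad(\operatorname{Re}v\le0). \tag{4.7}
$$
By Vitali's theorem, $E(v)\to e^{-v}$ locally uniformly inside this strip.

Now put $x=h\xi_*+v/\sigma_*$ and rescale lengths by $\sigma_*$. By (4.5), $K$ becomes the operator on $L^2(0,\infty)$ with kernel
$$
4\int_{\mathbb R}H(z,r)H(z',r)\,dr,\qquad H(z,r)=\sqrt{n(-r/\sigma_*)}\;E(v+z+r).
$$
For $r<0$ and small $\sigma_*$, the square root is at most $e^{-3|r|}$. By (4.7) and dominated convergence, $H\to e^{-v-z-r}\mathbf 1_{r>0}$ in Hilbert–Schmidt norm.

The operator therefore converges in trace norm to the rank-one operator with kernel $2e^{-2v-z-z'}$, and $\tau\to1+e^{-2v}$. By (4.7), its trace norm is also $O(e^{-\operatorname{Re}v})$ for $\operatorname{Re}v\ge0$. We conclude that, for every $v_0$,
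$$
u(h\xi_*+v/\sigma_*,\,0,\,t)=12\sigma_*^2\big(\mathrm{sech}^2v+o(1)\big)\quad\text{uniformly for } v\ge v_0. \tag{4.8}
$$
Combining (4.6) and (4.8) proves (1.5).

### 4.3 The critical angle

At $\varphi=\varphi_{\rm cr}$ we have $L\sim\frac13\log t$ and $F(\xi)\sim e^{-\frac23\xi^{3/2}}/(2\sqrt\pi\,\xi^{3/4})$. The leading crest is at $x=h\xi_*$, and (4.5) gives
$$
\frac43\xi_*^{3/2}+\frac52\log\xi_*=\log\frac{ah^2}{48\pi}+o(1),\qquad
a_{\rm w}\sim\frac{12\xi_*}{h^2}\sim3^{1/3}\Big(\frac{\log t}t\Big)^{2/3}. \tag{4.9}
$$
The critical angle is thus a third regime. Table 1 compares the three.

| | Mach expansion | critical expansion | regular expansion |
|---|---|---|---|
| angle | $\tan\varphi<\sqrt a$ | $\tan\varphi=\sqrt a$ | $\tan\varphi>\sqrt a$ |
| leading wall wave | line soliton (3.3) | decaying soliton (4.8) | Painlevé front (4.2) |
| amplitude | $(\sqrt a-\tan\varphi)^2$ | $3^{1/3}(t^{-1}\log t)^{2/3}$ | $12^{1/3}t^{-2/3}\max w^2$ |

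*Table 1. Long-time behaviour at the wall for a fixed angle.*

## 5 Discussion and conclusion

The series (2.2) describes the bent soliton from the initial instant onwards. Its poles produce the stem and the simple waves of modulation theory. When the poles do not contribute, the whole series is needed, and it sums to the Painlevé front.

Formula (1.5) matters for experiments near the critical angle. For small $d>0$, its two entries are equal at
$$
t\approx3\sqrt3\,d^{-3}\log(1/d).
$$
Before this time, the leading wall wave exceeds the modulation value $d^2$. At equal distances $|d|$ on the two sides of $\varphi_{\rm cr}$, it then has the same amplitude to leading order. A finite-time measurement should therefore show a rounded transition. Since (1.5) converges only at a logarithmic rate, (4.3) and (4.5) are better suited to such a comparison.

We have not bounded $u$ as $x\to-\infty$. For this reason we have neither proved uniqueness nor identified (2.4) with the path-integral solution of [9]. The effect of smoothing the bend is also not treated here.

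## Appendix A. Positivity of the tau function

We approximate the time evolution by rational factors, an idea that goes back to Miwa [18]. For these, the series reduces to a finite determinant. With $\lambda=p-k$ and $R>|k|+\kappa$, let
$$
g_N=e^{\lambda s}B(\lambda)^N,\qquad B(\lambda)=\frac{R-\lambda}{R+\lambda}.
$$
The contours are taken inside $|\operatorname{Re}\lambda|<R$. Set
$$
e_j(z)=z^je^{Rz},\qquad W_l=I+2\kappa n\,(\partial+\alpha_l)^{-1}\quad(l=1,2),
$$
where $(\partial+\alpha)^{-1}$ integrates from $-\infty$. We first show that
$$
\mathcal T[g_N]=(1+e^{-2\kappa s})\,
\frac{\det\big[\int_{-\infty}^s(W_1e_i)(W_2e_j)\,dz\big]_{i,j=0}^{N-1}}{\det\big[\int_{-\infty}^se_ie_j\,dz\big]_{i,j=0}^{N-1}}. \tag{A.1}
$$

Both sides are real analytic in $(b,k)$ on the connected set $b>0$, $|k|<R-\kappa$. It therefore suffices to treat $\alpha_1,\alpha_2>0$, when the $W_l$ are bounded on $L^2(\mathbb R)$. The identities $n'=-2\kappa n(1-n)$ and $\gamma=2\kappa(2\kappa+\alpha_1+\alpha_2)$ give
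$$
S:=W_1^*W_2=I+\gamma(\alpha_1-\partial)^{-1}n\,(\alpha_2+\partial)^{-1}.
$$
The two factors are the dressing operators of the two arms of the bent soliton.

Let $\chi$ be the projection onto $L^2(s,\infty)$. After conjugation by $e^{kz}$, the operator $I+K$ in (2.6) is $\chi B(\partial)^NSB(\partial)^{-N}\chi$. Splitting $n=\sqrt n\sqrt n$ shows that it differs from the identity by a product of Hilbert–Schmidt operators.

The operator $B(\partial)=2R(R+\partial)^{-1}-I$ is unitary, and it maps $L^2(s,\infty)$ onto a subspace of codimension one. Its inverse is $2R(R-\partial)^{-1}-I$. By induction,
$$
B(\partial)^{-N}L^2(s,\infty)=L^2(s,\infty)\oplus\operatorname{span}\{e_j\mathbf 1_{z<s}:0\le j<N\}.
$$
Thus $\mathcal T[g_N]$ is the determinant of $S$ compressed to this space.

Since $W_l\chi=\chi W_l\chi$, we have $\chi S\chi=(I+V_1^*)(I+V_2)$, where $V_l=\chi(W_l-I)\chi$. The $V_l$ are Hilbert–Schmidt Volterra operators, so their regularised determinants equal one. The operator $V_1^*+V_2$ is trace class, and its kernel is continuous with diagonal $2\kappa n$. The product rule for regularised determinants [19] gives
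$$
\det(\chi S\chi)=e^{\operatorname{tr}(V_1^*+V_2)}=\exp\int_s^\infty2\kappa n\,dz=1+e^{-2\kappa s}.
$$
The same triangularity gives $S\chi(\chi S\chi)^{-1}\chi S=W_1^*\chi W_2$. The Schur complement of $\chi S\chi$ is therefore $W_1^*(1-\chi)W_2$. Evaluating it on the functions $e_j\mathbf 1_{z<s}$ proves (A.1).

We next show that the ratio in (A.1) is at least one. Drop the index $l$, and note that $R+\alpha>0$. With $\psi=e^{-\alpha z}+e^{-(\alpha+2\kappa)z}$, we have
$$
W=(\partial-\psi'/\psi)(\partial+\alpha)^{-1}.
$$
The last factor acts triangularly on the $e_j$, with diagonal $1/(R+\alpha)$. By Crum's identity [20], the Wronskian of the functions $(\partial-\psi'/\psi)f_j$ is $\mathrm{Wr}(\psi,f_0,\dots,f_{m-1})/\psi$. Also,
$$
\mathrm{Wr}(\psi,e_0,\dots,e_{m-1})=\mathrm{Wr}(e_0,\dots,e_{m-1})\,(R-\partial)^m\psi .
$$
Hence
$$
\rho_m:=\frac{\mathrm{Wr}(We_0,\dots,We_{m-1})}{\mathrm{Wr}(e_0,\dots,e_{m-1})}
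=\frac{1+\Lambda^me^{-2\kappa z}}{1+e^{-2\kappa z}},\qquad \Lambda=\frac{R+\alpha+2\kappa}{R+\alpha}>1 .
$$
In particular, $\rho_0=1$, $\rho_1\ge1$ and $\rho_{m+1}\rho_{m-1}\ge\rho_m^2$.

Consider any functions $f_0,\dots,f_{N-1}$ with positive Wronskians $\mathcal W_m=\mathrm{Wr}(f_0,\dots,f_{m-1})$, and set $\mathcal W_0=1$. For $z_1<\dots<z_N$,
$$
\det[f_i(z_j)]=\prod_jf_0(z_j)\int_{z_1<r_1<z_2<\dots<r_{N-1}<z_N}\det\big[(f_i/f_0)'(r_j)\big]_{i,j=1}^{N-1}\,dr .
$$
The derived system has Wronskians $\mathcal W_{m+1}/\mathcal W_1^{m+1}$. Iterating, as in the theory of Chebyshev systems [21], expresses the determinant as an integral of products of the weights $\mathcal W_1$ and $\mathcal W_{m+1}\mathcal W_{m-1}/\mathcal W_m^2$. No weight decreases when $e_i$ is replaced by $We_i$. Thus
$$
\det[We_i(z_j)]\ge\det[e_i(z_j)]>0 .
$$
Andréief's identity writes each determinant in (A.1) as the integral of a product of two such determinants over $z_1<\dots<z_N<s$. It follows that $\mathcal T[g_N]\ge1$.

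Finally, take $R=(N/6t)^{1/3}$, $s=X+2N/R$ and $\nu_\infty=k$. As $N\to\infty$, $g_N\to e^{\lambda X-4t\lambda^3}$ locally uniformly. On the vertical parts of the contours, $|g_N(p)|$ and $1/|g_N(q)|$ are bounded by their values at $\lambda=-\delta$ and $\lambda=\delta$, and these values converge. Dominated convergence and (2.5) give $\tau=\lim\mathcal T[g_N]\ge1$.

## Appendix B. The initial condition

By symmetry we take $y\ge0$. Let $g=e^\theta$ and $\beta=\kappa+b$, so that $\beta+\omega=2\kappa$ and $\beta-\omega=2b$. We first separate the upper arm of the soliton from $\tau$.

Let $\tau^\flat$ denote the series (2.2) after the $p$-contour has been moved just across $-\omega$. In $\tau^\flat$, the two contours can then be bent further to the right together without meeting a pole. On these contours, define
$$
f_\pm(s)=\frac1{g(s)}\sum_{m\ge0}\frac1{m!}\int\det\left[\frac1{q_i-p_j}\right]_{i,j=0}^m\prod_{i=1}^m\frac{g(p_i)}{g(q_i)}\,d\mu(p_i,q_i),\qquad (p_0,q_0)=(-\omega,s).
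$$
The sign is $+$ when $s$ lies to the right of the $p$-contour and $-$ when it lies to the left. Also define
$$
\mathcal I(s)=\frac\gamma{2\pi i}\int\frac{\hat n(q-s)}{q-\omega}\,f_+(q)\,dq,
$$
where $q$ crosses the real axis between $\max(s,\omega)$ and $s+2\kappa$. Three residue calculations give
$$
\tau=\tau^\flat+g(-\omega)\,\mathcal I(-\omega),\qquad
f_-(\beta)=f_+(\beta)-\frac{\mathcal I(\beta)}{2\kappa},\qquad
\mathcal I(\beta)=2\kappa f_+(\beta)-\mathcal I(-\omega).
$$

- The first collects the residues at $p_j=-\omega$.
- The second collects those at $p_j=\beta$. At $p_1=\beta$, the residue of the bordered determinant is its minor without row $0$ and column $1$. That minor is the determinant in $f_+(q_1)$.
- The third moves $q$ across $\beta$, using $\hat n(q-\beta)=-\hat n(q+\omega)$ and $\gamma/(\beta-\omega)=2\kappa$.

The last two identities imply $\mathcal I(-\omega)=2\kappa f_-(\beta)$. With $\tau^\sharp=2\kappa g(\beta)f_-(\beta)$, whose $m=0$ term is one, we obtain
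$$
\tau=\tau^\flat+e^{-2\kappa Z}\,\tau^\sharp,\qquad Z=x+y\tan\varphi-\Big(\frac a3+\tan^2\varphi\Big)t. \tag{B.1}
$$

In what follows, $0<t\le T$, $\operatorname{Re}x\ge x_1-1$ and $|\operatorname{Im}x|\le\pi/4\kappa$. In this strip, the decay of $\hat n$ absorbs the growth of $e^{(p-q)x}$ along the contours.

Suppose first that $k\ge\beta+\kappa$. In (B.1), use the lines $\operatorname{Re}p=k-\kappa/2$ and $\operatorname{Re}q=k+\kappa/2$. All determinant entries are then uniformly bounded, and
$$
M\le Ce^{-\kappa\operatorname{Re}x}\iint\frac{e^{-\pi|\eta-\eta'|/4\kappa}}{(k+|\eta|)(k+|\eta'|)}\,d\eta\,d\eta'\le\frac Ck\,e^{-\kappa\operatorname{Re}x}.
$$
By Hadamard's inequality, both $\tau^\flat$ and $\tau^\sharp$ equal $1+O(e^{-\kappa\operatorname{Re}x}/k)$. Since $\operatorname{Re}e^{-2\kappa Z}\ge0$ in the strip, the same is true of $\tau/(1+e^{-2\kappa Z})$. Hence
$$
u=a\,\mathrm{sech}^2(\kappa Z)+O(e^{-\kappa x}/k),\qquad x\ge x_1. \tag{B.2}
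$$

Suppose next that $0\le k\le\beta+\kappa$, and choose $\max(\omega,3\kappa/4)<\delta<\kappa$. The gap between the ranges allowed by (2.3) for $\nu(0)$ and $\nu_\infty$ is at most $3\kappa-2\delta<2\delta$. The contours can therefore be chosen so that $\operatorname{Re}(q-p)\ge\epsilon>0$ throughout. Then (2.5) gives $\tau=1+O(e^{-\epsilon\operatorname{Re}x})$. Together with (B.2), this proves the decay bound stated in Section 2.

Finally, fix $k_0\ge\beta+\kappa$ and let $t\to0$. For $k\le k_0$, we have $y\to0$. On the contours with $\nu(\eta)=k\min(|\eta|,1)$, dominated convergence and (A.1) with $N=0$ give
$$
\tau\to\mathcal T[e^{px}]=1+e^{-2\kappa x}.
$$
The convergence is uniform in $k\le k_0$ and locally uniform in $x$. With the decay bound, this shows that $u-u_0\to0$ uniformly for $x\ge x_1$ and $k\le k_0$. For $k\ge k_0$, (B.2) gives $|u-u_0|\le C(t+1/k_0)$ on the same half-plane. Letting $k_0\to\infty$ proves that $u\to u_0$ uniformly on $x\ge x_1$.

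## References

1. J. W. Miles, Resonantly interacting solitary waves, *J. Fluid Mech.* 79 (1977), 171.
2. J. W. Miles, Diffraction of solitary waves, *Z. Angew. Math. Phys.* 28 (1977), 889.
3. S. Ryskamp, M. D. Maiden, G. Biondini and M. A. Hoefer, Evolution of truncated and bent gravity wave solitons: the Mach expansion problem, arXiv:2007.04368.
4. S. Ryskamp, M. A. Hoefer and G. Biondini, Modulation theory for soliton resonance and Mach reflection, arXiv:2110.13789.
5. G. Han, Y. Kodama, C. Li and L. Sun, Regularizations for shock and rarefaction waves in the perturbed solitons of the KP equation, arXiv:2503.01093.
6. J. Wang and M. A. Hoefer, Modulation theory of Y- and X-wave Kadomtsev–Petviashvili solitons, arXiv:2610.31425.
7. T. Mizumachi, Stability of line solitons for the KP-II equation in $\mathbb R^2$, arXiv:1303.3532.
8. L. Pompili, On the Bäcklund transform and the stability of the line soliton of the KP-II equation on $\mathbb R^2$, arXiv:2412.12530.
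9. J. Quastel and C. A. Rodriguez, Airy path integral representation for the Kadomtsev–Petviashvili equation, arXiv:2611.31500.
10. J. Quastel and C. A. Rodriguez, Hydrodynamic large deviations for the Airy lines and the zero dispersion limit of the Kadomtsev–Petviashvili equation, arXiv:2612.23660.
11. V. E. Zakharov and A. B. Shabat, *Funct. Anal. Appl.* 8 (1974), 226.
12. G. Amir, I. Corwin and J. Quastel, *Comm. Pure Appl. Math.* 64 (2011), 466.
13. J. Quastel and D. Remenik, KP governs random growth off a 1-dimensional substrate, *Forum Math. Pi* 10 (2022), e10.
14. E. Ya. Khruslov, *Math. USSR Sb.* 28 (1976), 229.
15. R. Hirota, *The Direct Method in Soliton Theory*, Cambridge University Press, 2004.
16. C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, *Comm. Math. Phys.* 159 (1994), 151.
17. *NIST Digital Library of Mathematical Functions*, §32.11(iii).
18. T. Miwa, On Hirota's difference equations, *Proc. Japan Acad. A* 58 (1982), 9.
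19. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005, Chapter 9.
20. M. M. Crum, Associated Sturm–Liouville systems, *Quart. J. Math.* 6 (1955), 121.
21. S. Karlin, *Total Positivity*, Stanford University Press, 1968.
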